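# A short proof of Rosas's formulas for Kronecker coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosas expressed the Kronecker coefficient of two two-row shapes and an arbitrary third shape as a difference of lattice-point counts in two rectangles. We prove this in about a page, with no case distinctions and no infinite series. The cross-ratio identity factors the relevant alternant, and the sides of the rectangles appear as the factors. We also deduce a closed form and a cancellation-free rule, and give short proofs of Rosas's two theorems on hook shapes.

## 1. The theorem and its earlier proofs

Let $g(\lambda,\mu,\nu)=\langle\chi^\lambda,\chi^\mu\chi^\nu\rangle$ be the Kronecker coefficient of three partitions of $n\ge1$. It is symmetric in its arguments. All intervals below are intervals of integers.

**Theorem 1** (Rosas [R, §3]). *Let $\mu=(n-s,s)$ and $\nu=(n-r,r)$ with $0\le r\le s\le n/2$, and let $\lambda\vdash n$. If $\lambda$ has more than four parts, then $g(\lambda,\mu,\nu)=0$. Otherwise put*

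$$a=\lambda_3+\lambda_4,\quad b=\lambda_2-\lambda_3,\quad c=\min(\lambda_1-\lambda_2,\lambda_3-\lambda_4),\quad d=|\lambda_1+\lambda_4-\lambda_2-\lambda_3|,$$

$$I=[a,\,a+b],\qquad J=[a+b+1,\,a+b+c+1],\qquad J'=J+(c+d+1).$$

*Let $C=\{(r-i-j,\ s+1+i-j): i,j\in\mathbb Z_{\ge0}\}$ be the set of points reachable from $(r,s+1)$ by steps $(-1,\pm1)$. Then*

$$g(\lambda,\mu,\nu)=|C\cap(I\times J)|-|C\cap(I\times J')|.$$

In Rosas's notation the right side is $\big(\Gamma(a,b,a+b+1,c)-\Gamma(a,b,a+b+c+d+2,c)\big)(\nu_2,\mu_2+1)$.

### Earlier work

Racah [Ra] computed these numbers as spin–isospin multiplicities. Remmel and Whitehead [RW] computed them using involutions on coloured diagrams. Briand, Orellana and Rosas [BOR] built on Theorem 1 to obtain quasipolynomial formulas. Blasiak, Mulmuley and Sohoni [BMS] obtained a positive formula from crystal bases, and Fei and Xue [FX] recently obtained one from cluster algebras.

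The simplest earlier derivations that I know are those of Rosas [R] and of Mishna, Rosas and Sundaram [MRS]. Both expand a $4\times4$ alternant into its 24 monomials.

- Rosas records the monomials in a $6\times6$ table and their partial sums in a $7\times7$ table, with two cases according to the sign of $\lambda_1+\lambda_4-\lambda_2-\lambda_3$. She then expands the denominator as a series and discards six of eight rectangles.
- Mishna, Rosas and Sundaram multiply by the generating series of a vector partition function and eliminate 17 of the 24 terms. This gives a seven-term formula.

### What is new

We keep Rosas's starting point, the bialternant for $s_\lambda(1,x,y,xy)$, and replace the rest of the argument by the exact polynomial identity (6). That identity has one summand for each point of the two rectangles. A summand contains $x^ry^s$ precisely when its point lies in $C$. No tables, cases or series are needed, and no terms are discarded.

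Section 2 is the complete proof of Theorem 1. Section 3 evaluates the counts and removes the minus sign. Section 4 proves the other two theorems of [R] without Sergeev's formula. Theorems 1, 4 and 5 are known, and our contribution is their proofs.

### Standard facts used

Section 2 uses two facts. The first is the bialternant definition [M, I.(3.1)]:

$$s_\lambda(z_1,\dots,z_m)=\det\big(z_j^{\lambda_i+m-i}\big)\Big/\prod_{i<j}(z_i-z_j),$$

with $s_\lambda(z_1,\dots,z_m)=0$ if $\lambda$ has more than $m$ parts. The second is the symmetric-function form of the definition of $g$ [M, I.(7.9)]:

$$s_\lambda[XY]=\sum_{\mu,\nu}g(\lambda,\mu,\nu)\,s_\mu[X]\,s_\nu[Y].\tag{1}$$

Here $X$ and $Y$ are any specializations of the ring of symmetric functions, and each power sum of $XY$ is the product of the corresponding power sums of $X$ and $Y$. For lists of variables, $XY$ is the list of pairwise products.

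## 2. Proof of Theorem 1

We have $(1-x)\,s_{(n-r,r)}(1,x)=x^r-x^{n+1-r}$, and the second exponent always exceeds $n/2$. So (1) gives

$$g(\lambda,\mu,\nu)=[x^ry^s]\,F,\qquad F=(1-x)(1-y)\,s_\lambda(1,x,y,xy).\tag{2}$$

If $\lambda$ has more than four parts, then $F=0$. Assume it has at most four, and put

$$N=n+3,\qquad \phi_u(x)=x^u-x^{N-u}.$$

The numbers $\lambda_1-\lambda_2$ and $\lambda_3-\lambda_4$ are $c$ and $c+d$ in some order. Hence $n=2(a+b+c)+d$, which says that $J'=N-J$. As $I$ lies below $J$ and $J'$, we have $u<v<N-u$ for all $u\in I$ and $v\in J\cup J'$.

**Step 1: factor the alternant.** Write $p_{ij}=p_i-p_j$ and $q_{ij}=q_i-q_j$. The classical cross-ratio identity is

$$\det\big(1,\ p_i,\ q_i,\ p_iq_i\big)_{i=1}^4=p_{12}p_{34}\,q_{14}q_{23}-p_{14}p_{23}\,q_{12}q_{34}.\tag{3}$$

To prove it, expand along the first two columns to get

$$p_{12}p_{34}(q_1q_2+q_3q_4)-p_{13}p_{24}(q_1q_3+q_2q_4)+p_{14}p_{23}(q_1q_4+q_2q_3),$$

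and substitute $p_{13}p_{24}=p_{12}p_{34}+p_{14}p_{23}$.

Take $p_i=x^{\lambda_i+4-i}$ and $q_i=y^{\lambda_i+4-i}$. Then (3) is the numerator of $s_\lambda(1,x,y,xy)$, and

$$\begin{aligned}
p_{14}p_{23}&=x^{a+1}(1-x^{b+1})(1-x^{N-2a-b})=x(1-x)\sum_{u\in I}\phi_u(x),\\
p_{12}p_{34}&=x^{a+b+2}(1-x^{c+1})(1-x^{c+d+1})=x(1-x)\sum_{v\in J}\phi_v(x).
\end{aligned}$$

The denominator is $xy(1-x)^2(1-y)^2(x-y)(1-xy)$. Therefore

$$F=\sum_{(u,v)\in I\times J}\frac{\phi_u(x)\phi_v(y)-\phi_v(x)\phi_u(y)}{(y-x)(1-xy)}.\tag{4}$$

**Step 2: divide.** The numerator in (4) equals $E_{u,v}-E_{u,N-v}$, where

$$E_{u,v}=(x^uy^v+x^{N-u}y^{N-v})-(x^vy^u+x^{N-v}y^{N-u})=(x^uy^v-x^vy^u)\big(1-(xy)^{N-u-v}\big).$$

For $u<v<N-u$, two finite geometric sums give

$$D_{u,v}:=\frac{E_{u,v}}{(y-x)(1-xy)}=\sum_{0\le i<v-u}\ \ \sum_{0\le j<N-u-v}x^{u+i+j}\,y^{v-1-i+j}.\tag{5}$$

Since $J'=N-J$, we obtain

$$\boxed{\,F=\sum_{(u,v)\in I\times J}D_{u,v}-\sum_{(u,v)\in I\times J'}D_{u,v}.\,}\tag{6}$$

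**Step 3: read off the coefficient.** The $(i,j)$ term of (5) is $x^ry^s$ exactly when $(u,v)=(r-i-j,\ s+1+i-j)$. This equation determines $i$ and $j$. When $i,j\ge0$, the upper bounds in (5) hold automatically, because

$$v-u=2i+(s-r)+1>i,\qquad N-u-v=2j+(n-r-s)+2>j.$$

So $[x^ry^s]D_{u,v}$ is $1$ if $(u,v)\in C$ and $0$ otherwise. Now (2) and (6) give the theorem. ∎

**Example.** For $\lambda=(3,2,1)$ and $\mu=\nu=(4,2)$, we have $I=[1,2]$, $J=[3,4]$ and $J'=[5,6]$. The only reachable points in the rectangles are $(2,3)$ and $(1,4)$. Both lie in $I\times J$, so $g=2$.

**Remark** (not used in the proofs). After division by $(1-x)(1-y)(xy)^{n/2}$, the summand in (4) is the Weyl character of $\mathfrak{so}_5$ with highest weight $(n/2-u,\ n/2+1-v)$. Step 1 thus reproves the classical Gelfand–Tsetlin branching rule from $\mathfrak{sl}_4\cong\mathfrak{so}_6$ to $\mathfrak{so}_5$. Rosas's two rectangles are the interlacing rectangle of that rule and its mirror image.

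## 3. Two consequences

### Closed form

Rosas evaluates $\Gamma$ in two separate lemmas. The following computation replaces them.

A point $(u,v)$ lies in $C$ if and only if $r-u-|v-s-1|$ is even and nonnegative. Let $K$ be an interval of $l$ integers lying weakly on one side of $s+1$, at distance $\delta\ge0$ from it. Then $C\cap(I\times K)$ corresponds to the nonnegative solutions of $i+j+2t=r-a-\delta$ with $i\le b$ and $j<l$. Hence

$$|C\cap(I\times K)|=\sigma_{b+1,l}(r-a-\delta),$$

where

$$\sigma_{k,l}(h)=[z^h]\frac{(1-z^k)(1-z^l)}{(1-z)^2(1-z^2)}=T(h)-T(h-k)-T(h-l)+T(h-k-l).$$

Here $T(h)=0$ for $h<0$, and $T(h)=\sum_{0\le t\le h/2}(h+1-2t)=\lfloor (h+2)^2/4\rfloor$ for $h\ge0$. Each of $J$ and $J'$ is a disjoint union of at most two such intervals $K$, so this evaluates both counts in Theorem 1.

### A cancellation-free rule

Put $m=n-r-s$, and call a point $(u,v)\in I\times J$ *far* if $v-u\ge m+2$. List the points of $I\times J$ row by row in alternating directions, starting at the corner $(a+b,\ a+b+1)$. Consecutive points of this list are adjacent in the grid.

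**Corollary 2.** *In Theorem 1, suppose $\lambda$ has at most four parts. Then $g(\lambda,\mu,\nu)$ counts the points of $C\cap(I\times J)$ that*

- *are not far, if $n$ is odd;*
- *are not immediately followed by a far point, if $n$ is even.*

*Proof.* The set $C$ is defined by

$$u+v\le r+s+1,\qquad v-u\ge s-r+1,\qquad u+v\equiv r+s+1\pmod 2.$$

We have $m\ge s-r\ge0$, and $2v\le n+2$ on $I\times J$. So a point of $I\times J$ with $v-u\ge m+1$ satisfies both inequalities.

By Theorem 1, $g=|C\cap(I\times J)|-|B|$, where $B=\{(u,v)\in I\times J:(u,N-v)\in C\}$. For the point $(u,N-v)$, the first inequality says that $(u,v)$ is far. The second then follows, since $u+v\le r+s+1$ and $2s\le n$. Thus $B$ consists of the far points with $u+v\equiv r+s+n\pmod2$.

If $n$ is odd, $B$ is the set of far points of $C\cap(I\times J)$.

If $n$ is even, $B$ is the set of far points of the parity opposite to that of $C$. The starting corner has $v-u=1$ and is not far, so every point of $B$ has a predecessor. That predecessor has $v-u\ge m+1$ and the parity of $C$, so it lies in $C$. Conversely, a far point that follows a point of $C$ lies in $B$. So $|B|$ counts the points of $C\cap(I\times J)$ that are followed by a far point. ∎

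This is only a counting rule. Unlike [BMS] and [FX], we do not construct a basis.

## 4. The hook theorems

The cases involving hooks were first computed by Remmel [Re1, Re2]. Rosas derives them from Sergeev's formula. We use her specializations, but compute everything from one $2\times2$ matrix.

Write $(p|q)$ for the hook $(p+1,1^q)$. Terms with a negative index are zero. We use three textbook identities [M, I.(3.4) and I.3, Example 9]:

- $h_ie_j=s_{(i|j-1)}+s_{(i-1|j)}$ for $(i,j)\ne(0,0)$;
- $s_{(i,j)}=h_ih_j-h_{i+1}h_{j-1}$ for $i\ge j\ge0$;
- Giambelli's formula $s_\lambda=\det\big(s_{(p_i|q_j)}\big)$, where $(p_1,p_2,\dots|\,q_1,q_2,\dots)$ are the Frobenius coordinates of $\lambda$.

Every partition of $n$ is a hook, or has $\lambda_3\ge3$, or is a *double hook*

$$\lambda=(\lambda_1,\lambda_2,2^{d_2},1^{d_1}),\qquad\lambda_2\ge2.$$

For a double hook, put $k=\lambda_1-\lambda_2$.

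Let $(\xi;\eta)=(\xi_1,\xi_2;\eta_1,\eta_2)$ be the specialization whose $j$th power sum is $\xi_1^j+\xi_2^j-(-\eta_1)^j-(-\eta_2)^j$. Let $\alpha_1,\alpha_2$ be the elementary symmetric functions of $\xi_1,\xi_2$, and let $\beta_1,\beta_2$ be those of $\eta_1,\eta_2$. Put

$$M=\begin{pmatrix}\alpha_1+\beta_1&\alpha_2-\beta_2\\ \beta_2-\alpha_2&\alpha_1\beta_2+\alpha_2\beta_1\end{pmatrix}.$$

Multiplying out gives $\det M=\prod_i(\xi_i^2+\beta_1\xi_i+\beta_2)=\prod_{i,j}(\xi_i+\eta_j)$.

**Lemma 3.** *For a hook,*

$$s_{(p|q)}(\xi;\eta)=\big(h_p(\xi),\ h_{p-1}(\xi)\big)\,M\,\big(h_q(\eta),\ h_{q-1}(\eta)\big)^{\mathsf T}.\tag{7}$$

*If $\lambda_3\ge3$, then $s_\lambda(\xi;\eta)=0$. For a double hook,*

$$s_\lambda(\xi;\eta)=\det M\cdot\alpha_2^{\lambda_2-2}h_k(\xi)\cdot\beta_2^{d_2}h_{d_1}(\eta).\tag{8}$$

Formula (8) is a case of the Berele–Regev factorization [BR].

*Proof.* Under this specialization,

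$$H(t)=\sum_j h_jt^j=\frac{1+\beta_1t+\beta_2t^2}{1-\alpha_1t+\alpha_2t^2},\qquad \sum_j e_jw^j=\frac1{H(-w)}.$$

The identity for $h_ie_j$ gives

$$\sum_{p,q\ge0}s_{(p|q)}t^pw^q=\frac{H(t)/H(-w)-1}{t+w}=\frac{(1,t)\,M\,(1,w)^{\mathsf T}}{(1-\alpha_1t+\alpha_2t^2)(1-\beta_1w+\beta_2w^2)},$$

which is (7). So the matrix $(s_{(p|q)})$ has rank at most two, and Giambelli determinants of size three or more vanish.

A double hook has Frobenius coordinates $(\lambda_1-1,\lambda_2-2\,|\,d_1+d_2+1,d_2)$. By (7), its Giambelli matrix is a product of three $2\times2$ matrices. Their determinants are $-s_{(\lambda_1-2,\lambda_2-2)}(\xi)$, $\det M$ and $-s_{(d_1+d_2,d_2)}(\eta)$. Their product is (8). ∎

In particular, $s_\mu(1,0;x,0)$ equals $(1+x)x^e$ if $\mu=(n-e,1^e)$, and vanishes if $\mu$ is not a hook. Below, $\mathbf 1\{\cdot\}$ is the indicator of a condition.

**Theorem 4** (two hooks; [R, §5]). *Let $\mu=(n-e,1^e)$ and $\nu=(n-f,1^f)$, and put*

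$$\rho(p,q)=\mathbf 1\{\,|e+f-n+1|\le p\ \text{ and }\ |e-f|\le q\,\}.$$

*Then*

$$g(\lambda,\mu,\nu)=\begin{cases}\rho(p,q)&\text{if }\lambda=(p|q),\\ \rho(k+1,d_1)+\rho(k,d_1+1)&\text{if $\lambda$ is a double hook},\\ 0&\text{if }\lambda_3\ge3.\end{cases}$$

*Proof.* By (1), $g=[x^ey^f]\,G$, where

$$G=\frac{s_\lambda(1,xy;x,y)}{(1+x)(1+y)}.$$

This vanishes if $\lambda_3\ge3$. Here $M=(1+x)(1+y)\operatorname{diag}(1,xy)$. Put $A_p=h_p(1,xy)$ and $B_q=h_q(x,y)$. Then

$$R_{p,q}:=A_pB_q+xyA_{p-1}B_{q-1}=\sum_{|i+j-p-q|\le p,\ \ |i-j|\le q}x^iy^j,$$

since the two products supply the two parities of $i+j$.

For a hook, (7) gives $G=R_{p,q}$, and $p+q=n-1$.

For a double hook, use (8) together with $(1+xy)A_k=A_{k+1}+xyA_{k-1}$ and $(x+y)B_q=B_{q+1}+xyB_{q-1}$. This gives

$$G=(xy)^{\lambda_2+d_2-1}(1+xy+x+y)A_kB_{d_1}=(xy)^{\lambda_2+d_2-1}\big(R_{k+1,d_1}+R_{k,d_1+1}\big).$$

Since $2(\lambda_2+d_2-1)+k+d_1+1=n-1$, the formula follows. ∎

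Substituting $n=\lambda_1+\lambda_2+2d_2+d_1$ gives Rosas's inequalities for a double hook. For a hook, $\rho(p,q)=1$ means that $e,f,q$ satisfy the triangle inequalities and $e+f+q\le2n-2$. The last condition is automatic under her hypotheses, which give $e,f\le n/2$ and $q\le n-2$.

**Theorem 5** (a hook and a two-row shape; [R, §6]). *Let $\mu=(n-e,1^e)$ and $\nu=(n-r,r)$. If $\lambda_3\ge3$, then $g(\lambda,\mu,\nu)=0$. If $\lambda$ is a hook, then $g$ is given by Theorem 4 with $\lambda$ and $\nu$ exchanged. If $\lambda$ is a double hook, put*

$$e'=e-d_1-2d_2,\qquad\varepsilon(j)=\mathbf 1\{\lambda_2\le j-d_2\le\lambda_1\},\qquad W(j)=\varepsilon(j)-\varepsilon(j-d_1-1).$$

*Then*

$$g(\lambda,\mu,\nu)=\mathbf 1\{0\le e'\le3\}\,W(r)+\mathbf 1\{1\le e'\le2\}\,\big(W(r-1)+W(r+1)\big).$$

*Proof.* The hook case is the symmetry of $g$. As in (2), equation (1) gives

$$g=[x^ey^r]\ \frac{1-y}{1+x}\,s_\lambda(1,y;x,xy).$$

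This polynomial is zero if $\lambda_3\ge3$. For a double hook, (8) shows that it equals

$$x^{d_1+2d_2}\cdot\frac{(1+x)(x+y)(1+xy)}{y}\cdot\Big(y^{\lambda_2+d_2}h_k(1,y)(1-y^{d_1+1})\Big).$$

The middle factor is $(1+x+x^2+x^3)+(x+x^2)(y+y^{-1})$, and the last is $\sum_jW(j)y^j$. ∎

Rosas states this under the normalization $k\le d_1$, which gives $r\le n/2\le\lambda_2+d_2+d_1$. For $j\le r+1$, the term $\varepsilon(j-d_1-1)$ then vanishes unless $j=r+1$ and $r=\lambda_2+d_2+d_1$, in which case it equals $1$. This recovers her four-term formula.

## References

- **[BR]** A. Berele and A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987), 118–175.
- **[BMS]** J. Blasiak, K. Mulmuley and M. Sohoni, *Geometric complexity theory IV: nonstandard quantum group for the Kronecker problem*, Mem. Amer. Math. Soc. 235 (2015); arXiv:cs/0703110.
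- **[BOR]** E. Briand, R. Orellana and M. Rosas, *Quasipolynomial formulas for the Kronecker coefficients indexed by two two-row shapes*, FPSAC 2009; arXiv:0812.0861.
- **[FX]** J. Fei and C. Xue, *A polyhedral formula for $n\times2\times2$ Kronecker coefficients via cluster algebras*, arXiv:2607.25201 (2026).
- **[M]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
- **[MRS]** M. Mishna, M. Rosas and S. Sundaram, *Vector partition functions and Kronecker coefficients*, J. Phys. A 54 (2021); arXiv:1811.10015.
- **[Ra]** G. Racah, *On the decomposition of tensors by contraction*, Rev. Mod. Phys. 21 (1949), 494.
- **[Re1]** J. B. Remmel, *A formula for the Kronecker products of Schur functions of hook shapes*, J. Algebra 120 (1989), 100–118.
- **[Re2]** J. B. Remmel, *Formulas for the expansion of the Kronecker products $S_{(m,n)}\otimes S_{(1^{p-r},r)}$ and $S_{(1^k2^l)}\otimes S_{(1^{p-r},r)}$*, Discrete Math. 99 (1992), 265–287.
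- **[RW]** J. B. Remmel and T. Whitehead, *On the Kronecker product of Schur functions of two row shapes*, Bull. Belg. Math. Soc. Simon Stevin 1 (1994), 649–683.
- **[R]** M. H. Rosas, *The Kronecker product of Schur functions indexed by two-row shapes or hook shapes*, J. Algebraic Combin. 14 (2001), 153–173; arXiv:math/0001084. Section numbers refer to the arXiv version.
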